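\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algorithm}{Algorithm}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbf{R}}
\newcommand{\Prob}{\mathrm{Prob}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\ii}{\mathrm{i}}

\begin{document}
\title{Bootstrapping High-Dimensional Regression without Sparsity:\\ A Necessary and Sufficient Condition on the Design}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a fixed design linear model, the residual bootstrap is valid for all contrasts when the rank $r$ of the design is $o(n)$, and it fails in general when $r$ is proportional to $n$. The known repairs need sparse coefficients or a special design. We determine exactly when a repair exists. Let $(a_{ij})$ be the residual projection matrix and let $N_k=\sum_{i,j}a_{ij}^k$. For unrestricted coefficients and i.i.d.\ errors with exponential tails, we prove that the error distribution, or equivalently the law of every least squares contrast, can be estimated consistently if and only if $N_k\to\infty$ for every $k\ge2$. In fact, on every design, $\min(1,N_k^{-1/2})$ is the minimax rate for the $k$th error cumulant. It follows that a consistent bootstrap exists for all designs of rank $r$ if and only if $n-2r\to\infty$. For sub-Gaussian errors we show that only designs close to a matched pairs design can fail, and that the minimax rate in the Mallows metric on the worst design is $(\log n)^{-1/2}$ when $r/n\to c\in(0,1/2)$. We obtain confidence and prediction regions for least squares and debiased ridge regression with no sparsity, signal strength or leverage condition.
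\end{abstract}

\section{Introduction}

A confidence or prediction region in a linear model is calibrated by the law of a weighted sum of the errors. If no weight dominates, that law is nearly normal and only the error variance has to be estimated; see Mammen \cite{M93} and Chernozhukov et al.\ \cite{CCK,CCKK} for the resulting high-dimensional theory. When the number of parameters is comparable to the sample size, many statistics do have dominating weights. Examples are fitted means, estimated fixed effects and prediction errors. Their laws depend on the whole error distribution $F$, which a bootstrap then has to estimate.

Freedman \cite{F81} justified resampling the residuals in fixed dimension. Bickel and Freedman \cite{BF83} showed that this method works for every contrast when the rank $r$ of the design is $o(n)$, and that it fails in general when $r/n$ has a positive limit. Portnoy \cite{P86} and Mammen \cite{M96} described the bias in the empirical distribution of the residuals.

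Later work has recovered $F$ by adding structure. Lopes \cite{L14} assumed a nearly low rank design and a bounded coefficient vector. Zhang and Politis \cite{ZP}, whose paper is our starting point, used the residuals of a debiased and thresholded ridge regression under sparsity and a gap condition on the coefficients. Both papers estimate the regression function consistently. El Karoui and Purdom \cite{EP} considered random designs with $r/n\to c\in(0,1)$ and proposed a Gaussian deconvolution of the leave-one-out residuals. They observed that their corrections depend on the model for the design, and suggested that a universal method may be hard to find. Liang and Ma \cite{LM} recently proved variance consistency of a generative bootstrap for log-concave random designs. For repeated measurements and related factor models, $F$ can be recovered from replicates; see Kotlarski \cite{K67}, Hall and Yao \cite{HY}, and Bonhomme and Robin \cite{BR}.

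These results leave three questions open when the coefficients are unrestricted.

1. {\it For which designs does any consistent bootstrap exist?} We give a complete answer for errors with exponential tails. Let $N_k$ be the sum of the $k$th powers of the entries of the residual projection matrix, so that $N_2=n-r$. Theorem \ref{T1} shows that $N_k$ is the effective sample size for the $k$th cumulant of the errors. Theorem \ref{T2} shows that the laws of all contrasts can be estimated consistently if and only if every $N_k$ diverges.

2. {\it How large can the rank be if nothing else is known about the design?} The answer depends on the class of errors. Each of the following conditions is necessary and sufficient (corollary \ref{C1} and theorem \ref{T5}).
\begin{center}
\begin{tabular}{ll}
\hline\hline
Class of error distributions & Condition on the rank\\
\hline
finite variance & $r/n\to0$\\
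exponential tails & $n-2r\to\infty$\\
symmetric with exponential tails & $n-r=n^{1-o(1)}$\\
\hline\hline
\end{tabular}
\end{center}
Sufficiency in the first line is the theorem of Bickel and Freedman. We also show that four moments are enough when $\limsup r/n<1/2$, provided the characteristic function does not vanish on an interval.

3. {\it What causes failure, and what accuracy is possible otherwise?} If the observations come in pairs with separate intercepts, as in Neyman and Scott \cite{NS}, the residuals cannot tell $\epsilon$ from $-\epsilon$. Theorem \ref{T3} shows that for sub-Gaussian errors only designs close to this example can fail. Theorem \ref{T4} gives the minimax rate.

Unbiased estimators of the third and fourth cumulants from residuals are due to Anscombe \cite{A61}, Pukelsheim \cite{P80}, and McCullagh and Pregibon \cite{MP}, and the sums $N_3$ and $N_4$ occur in that work. The role of power sums in identifying a distribution from a linear form is also classical; see Kagan, Linnik and Rao \cite{KLR}. We add bounds of every order that hold on every design, together with matching lower bounds. Fitting a distribution to estimated moments is similar in spirit to the method of Wu and Yang \cite{WY}.

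Section \ref{S2} sets up notation and assumptions. Section \ref{S3} states the main theorems. Sections \ref{S4} and \ref{S5} apply them to confidence regions, tests and prediction regions. Section \ref{S6} works out three examples and section \ref{S7} concludes. The proofs are in the appendix.

\section{Preliminaries}\label{S2}

We observe
\begin{equation}
y=X\beta+\epsilon,
\end{equation}
where $X=X_n$ is an $n\times p$ matrix of rank $r\ge1$. Write its thin singular value decomposition as $X=P\Lambda Q^T$, with singular values $\lambda_1\ge\dots\ge\lambda_r>0$, and put $\theta=QQ^T\beta$. Let $H=(h_{ij})=PP^T$ and $A=(a_{ij})=I_n-H$. The least squares residuals are $\widehat\epsilon=Ay=A\epsilon$.

We write $\|\cdot\|$ for the Euclidean (Frobenius) norm of a vector, matrix or tensor. The columns $a_1,\dots,a_n$ of $A$ satisfy
\begin{equation}\label{frame}
a_i^Ta_j=a_{ij},\qquad \sum_{i}a_ia_i^T=A,\qquad \|a_i\|\le1 .
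\end{equation}
For $k\ge2$ define
\begin{equation}\label{Nk}
T_k=\sum_{i=1}^na_i^{\otimes k},\qquad s_{ik}=\sum_{j=1}^na_{ij}^k=\langle a_i^{\otimes k},T_k\rangle,\qquad N_k=\sum_{i,j=1}^na_{ij}^k=\|T_k\|^2\ge0 .
\end{equation}

All error distributions below have mean zero. For such a distribution $F$, let $m_k(F)$ and $\kappa_k(F)$ be its moments and cumulants, and let $b_k(F)=\kappa_k(F)/k!$. Put $\Phi_F(z)=\int e^{zx}dF(x)$ and $\varphi_F(t)=\Phi_F(\ii t)$. Let $\cL_F(w)$ be the law of $w^T\epsilon$ when the errors have distribution $F$. The errors of the normalized least squares contrasts are exactly the variables $w^T\epsilon$ with $w$ a unit vector in the column space of $X$.

The Mallows (Wasserstein) distance of order $q$ is denoted by $d_q$. Coupling the errors independently, as in Bickel and Freedman \cite{BF81}, gives
\begin{equation}\label{mallows}
d_2(\cL_F(w),\cL_G(w))\le\|w\|\,d_2(F,G).
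\end{equation}

For $\tau\in\{1/2,1\}$ define
\[
S_\tau(F)=\sup_{k\ge2}k^{-\tau}\Big(\int|x|^kdF\Big)^{1/k},\qquad \cF_\tau=\{F: S_\tau(F)<\infty\}.
\]
Thus $\cF_1$ is the class with exponential tails, $\cF_{1/2}$ is the sub-Gaussian class, and $S_1\le S_{1/2}$. We use three standard facts. Each set $\{S_\tau\le S\}$ is $d_2$-compact, and all moments are continuous on it. A member of $\cF_1$ is determined by its moments. If $S_{1/2}(F)\le1$, then $|\Phi_F(z)|\le e^{C|z|^2}$ for all complex $z$.

If $S_1(F)\le S$, then $|m_k|/k!\le(eS)^k$. Hence $|\Phi_F-1|\le1/2$ and $|\log\Phi_F|\le1$ on the disc $|z|\le1/(6S)$, and Cauchy's estimate gives
\begin{equation}\label{cumbound}
|b_k(F)|\le(6S)^k,\qquad k\ge2 .
\end{equation}

Limits are taken as $n\to\infty$, and $\Prob^*$ is probability conditional on $y$. Constants $c,C>0$ may change from line to line and never depend on $n$, $X$ or $\beta$.

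\medskip
\noindent\textbf{Assumptions}

1. The design is deterministic. The errors are i.i.d.\ with a distribution $F$ that has mean zero and variance $\sigma^2\in(0,\infty)$. In asymptotic statements $F$ does not depend on $n$.

2. $F$ is continuous and has a finite third absolute moment.

3. The ridge parameter $\rho_n\ge0$ is deterministic, and $\rho_n^2\|\theta\|/\lambda_r^3\to0$.

\begin{remark}
Assumption 1 is in force throughout. Assumptions 2 and 3 are used only in sections \ref{S4} and \ref{S5}. Assumption 3 is void for least squares, where $\rho_n=0$. It also follows from assumptions 1 and 2 of \cite{ZP}.
\end{remark}

\begin{definition}
An estimator $\widehat F=\widehat F(X_n,y)$ is {\it consistent over a class} $\cF$ if
\[
\sup_\beta\Prob\big(d_2(\widehat F,F)>\eta\big)\to0\qquad\text{for every }F\in\cF\text{ and }\eta>0 .
\]
The class is {\it estimable} along $(X_n)$ if such an estimator exists.
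\end{definition}

Our estimators use only the residuals, so their laws do not depend on $\beta$. Our lower bounds apply to all estimators, including randomized ones.

\section{Consistency and the characterization theorem}\label{S3}

Write $[z^k]$ for the coefficient of $z^k$ in a power series. For $k=2,3,\dots$ define recursively
\begin{equation}\label{rec}
\widehat b_k=\frac1{N_k}\,[z^k]\sum_{i=1}^n\exp\Big(z\widehat\epsilon_i-\sum_{j=2}^{k-1}\widehat b_js_{ij}z^j\Big),\qquad\widehat\kappa_k=k!\,\widehat b_k,
\end{equation}
with $\widehat b_k=0$ if $N_k=0$. The first two steps give
\[
\widehat\kappa_2=\frac1{n-r}\sum_i\widehat\epsilon_i^{\,2},\qquad
\widehat\kappa_3=\frac1{N_3}\sum_i\big(\widehat\epsilon_i^{\,3}-3\widehat\kappa_2a_{ii}\widehat\epsilon_i\big).
\]

\begin{theorem}\label{T1}
Let $X$ be any design and let $S>0$.

1. If $S_1(F)\le S$, there is a random variable $Y\ge1$ with $\E Y\le5$ such that
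\begin{equation}\label{cumrate}
\sqrt{N_k}\,|\widehat b_k-b_k(F)|\le(24Sk^4Y)^k\qquad\text{for all }k\ge2 .
\end{equation}

2. For each $k\ge2$ there is $c_k>0$, depending only on $k$, such that every estimator $\widetilde\kappa$ satisfies
\[
\sup_{\beta,\ S_1(F)\le S}\Prob\Big(|\widetilde\kappa-\kappa_k(F)|\ge c_kS^k\min(1,N_k^{-1/2})\Big)\ge\frac14 .
\]
\end{theorem}

Together with \eqref{cumbound}, this identifies $\min(1,N_k^{-1/2})$ as the minimax rate for $\kappa_k$ on each individual design. The bound for $\widehat\kappa_k$ holds even when some cumulants of lower order cannot be estimated.

To estimate $F$, fix $\tau\in\{1/2,1\}$, put $K_n=2+\lfloor\log n\rfloor$, and define
\begin{equation}\label{J}
J(G)=S_\tau(G)+\max_{2\le k\le K_n}k^{-4}\Big(\sqrt{N_k}\,|b_k(G)-\widehat b_k|\Big)^{1/k}.
\end{equation}
Let $\widehat F_\tau\in\cF_\tau$ satisfy $J(\widehat F_\tau)\le2\inf_{\cF_\tau}J$. If the infimum is zero, the point mass at zero attains it. A measurable choice exists because the infimum can be taken over countable dense subsets of the sets $\{S_\tau\le S\}$ with $S$ rational. The same applies to the other approximate minimizers in this paper. The estimator requires no bandwidth and no bound on $S_\tau(F)$.

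The following theorem is our main result.

\begin{theorem}\label{T2}
For every sequence of designs, the following statements are equivalent.

(a) $N_k\to\infty$ for every $k\ge2$.

(b) $\cF_1$ is estimable.

(c) There are estimators $\widehat\cL(w)$, indexed by the unit vectors $w$ in the column space of $X_n$, such that for every $F\in\cF_1$ and $\eta>0$,
\[
\sup_w\sup_\beta\Prob\big(d_2(\widehat\cL(w),\cL_F(w))>\eta\big)\to0 .
\]
When they hold, $\widehat F_1$ is consistent over $\cF_1$. The same equivalence holds for the symmetric members of $\cF_1$, with (a) restricted to even $k$ and \eqref{J} minimized over symmetric $G$.
\end{theorem}

Lemma \ref{L1} in the appendix shows that $N_k\ge k2^{-k}(n-2r)$ on every design. This leads to the thresholds for the rank.

\begin{corollary}\label{C1}
Let $1\le r_n\le n$. The class $\cF_1$ is estimable along every sequence of designs with ranks $r_n$ if and only if $n-2r_n\to\infty$. Its symmetric subclass is estimable along every such sequence if and only if $n-r_n=n^{1-o(1)}$.
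\end{corollary}

A sub-Gaussian distribution can be recovered even if some of its cumulants are not directly visible. Here the obstruction is geometric. Define
\begin{equation}\label{Delta}
\Delta(X)=\min_\pi\frac1{4n}\sum_{i=1}^n\|a_i+a_{\pi(i)}\|^2,
\end{equation}
where $\pi$ runs over the involutions of $\{1,\dots,n\}$. We call $X$ {\it paired} if $\Delta(X)=0$. Equivalently, the observations can be split into groups of size one or two whose indicator vectors all lie in the column space of $X$.

\begin{theorem}\label{T3}
1. If $\liminf\Delta(X_n)>0$, then $\widehat F_{1/2}$ is consistent over $\cF_{1/2}$.

2. If $X_n$ is paired for infinitely many $n$, then $\cF_{1/2}$ is not estimable. Moreover, for every design $X$ there is a paired design whose residual projection $A'$ satisfies $\|A-A'\|^2\le16n\Delta(X)$.

3. The class $\cF_{1/2}$ is estimable along all sequences $(X_n')$ with $\|A_n-A_n'\|^2=o(n)$ if and only if $\liminf\Delta(X_n)>0$.
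\end{theorem}

We turn to rates. Put $\nu=\max(n-2r,0)$.

\begin{theorem}\label{T4}
1. For each $t\ge1$ there is $C_t$ such that, on every design with $\nu\ge3$ and for every $F\in\cF_{1/2}$,
\[
\Prob\Big(d_2(\widehat F_{1/2},F)>C_tS_{1/2}(F)\sqrt{\frac{\log\log\nu}{\log\nu}}\Big)\le\frac5t .
\]

2. Let $0<c_0<1/2$. On every design with $r\le c_0n$ there is an estimator $\widetilde F$ such that
\[
\sup_{\beta,\ S_{1/2}(F)\le1}\E\, d_2(\widetilde F,F)\le\frac{C}{\sqrt{\log n}},
\]
where $C$ depends only on $c_0$.

3. There is an absolute constant $c>0$ with the following property. For all $1\le r\le n$ there is a design of rank $r$ on which every estimator $\widetilde F$ satisfies
\[
\sup_{\beta,\ S_{1/2}(F)\le1}\Prob\Big(d_2(\widetilde F,F)\ge c\sqrt{\frac{r}{n\log(2+\nu)}}\Big)\ge\frac14 .
\]
\end{theorem}

When $r/n\to c\in(0,1/2)$, the minimax rate on the worst design is therefore $(\log n)^{-1/2}$. This is also the rate for deconvolution with known normal noise; see Dedecker and Michel \cite{DM}. Whenever $r$ is proportional to $n$, parts 1 and 3 match up to a factor $\sqrt{\log\log\nu}$, however slowly $\nu$ grows.

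The last theorem of this section covers heavier tails.

\begin{theorem}\label{T5}
1. Suppose $\limsup r/n<1/2$. Then the class of distributions that have a finite fourth moment, and whose characteristic function vanishes identically on no interval, is estimable.

2. The class of all distributions with finite variance is estimable along every sequence of designs with ranks $r_n$ if and only if $r_n/n\to0$. The same is true of the class of symmetric distributions with all moments finite.
\end{theorem}

\section{Bootstrap inference and hypothesis testing}\label{S4}

The debiased ridge estimator of Zhang and Politis \cite{ZP}, before thresholding, is
\[
\widetilde\theta=\Omega y,\qquad \Omega=Q\big((\Lambda^2+\rho_nI_r)^{-1}\Lambda+\rho_n(\Lambda^2+\rho_nI_r)^{-2}\Lambda\big)P^T .
\]
For $\rho_n=0$ it is the minimum norm least squares estimator. Let $M$ be a $p_1\times p$ matrix whose rows are nonzero and lie in the row space of $X$. The second requirement says that $\gamma=M\beta$ is identified. Put $\widetilde\gamma=M\widetilde\theta$, and let $v_i$ be the norm of the $i$th row of $M\Omega$.

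\begin{algorithm}[Confidence region and test]\label{A1}
\ \\
\textbf{Input:} $X$, $y$, $M$, $\rho_n$, a level $\alpha\in(0,1)$ and a number of replicates $B$. For testing, also a vector $\gamma_0$.

\noindent1. Compute $\widetilde\gamma$, the numbers $v_i$, and a mean zero estimate $\widehat F$ from section \ref{S3}.

\noindent2. Draw $\epsilon_1^*,\dots,\epsilon_n^*$ independently from $\widehat F$, and set $Z^*=\max_i|(M\Omega\epsilon^*)_i|/v_i$.

\noindent3. Run step 2 a total of $B$ times. Let $C^*$ be the empirical $1-\alpha$ quantile of the results.

\noindent4.a (Confidence region) Report $\{\gamma:\max_i|\widetilde\gamma_i-\gamma_i|/v_i\le C^*\}$.

\noindent4.b (Test) Reject $\gamma=\gamma_0$ if $\gamma_0$ is outside this region.
\end{algorithm}

As usual, we state validity for the exact $1-\alpha$ quantile $c^*_{1-\alpha}$ of the conditional law of $Z^*$.

\begin{theorem}\label{T6}
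Let assumptions 1 to 3 hold, let $p_1=O(1)$, and let $d_2(\widehat F,F)\to_p0$. Put $Z=\max_i|\widetilde\gamma_i-\gamma_i|/v_i$. Then
\begin{equation}\label{boot}
\sup_x|\Prob^*(Z^*\le x)-\Prob(Z\le x)|\to_p0\qquad\text{and}\qquad\Prob(Z\le c^*_{1-\alpha})\to1-\alpha .
\end{equation}
\end{theorem}

Theorems \ref{T2}, \ref{T3} and \ref{T5} supply the required $\widehat F$. For instance, take least squares and $\widehat F=\widehat F_1$. Then the region is asymptotically exact for every continuous $F$ with exponential tails, every $\beta$, and every sequence of designs with $n-2r\to\infty$. The contrasts need not be asymptotically normal.

\section{Bootstrap interval prediction}\label{S5}

Let $y_f=X_f\beta+\epsilon_f$ be a vector of $p_1$ future observations. The entries of $\epsilon_f$ are i.i.d.\ with distribution $F$ and independent of $\epsilon$. The matrix $X_f$ is deterministic, with rows in the row space of $X$. In this section $v_i$ is the norm of the $i$th row of $X_f\Omega$, and $\widetilde y_f=X_f\widetilde\theta$.

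The hybrid bootstrap of \cite{ZP} uses a normal approximation for the estimation error. Without sparsity that error can be as large as $\epsilon_f$ and far from normal. We therefore draw both parts from $\widehat F$.

\begin{algorithm}[Prediction region]\label{A2}
\ \\
\textbf{Input:} $X$, $y$, $X_f$, $\rho_n$, $\alpha$ and $B$.

\noindent1. Compute $\widetilde y_f$, the numbers $v_i$, and $\widehat F$.

\noindent2. Draw the $n+p_1$ entries of $\epsilon^*$ and $\epsilon_f^*$ independently from $\widehat F$. Set
\[
Z^*=\max_i|\epsilon^*_{f,i}-(X_f\Omega\epsilon^*)_i|/(1+v_i^2)^{1/2}.
\]

\noindent3. Obtain $C^*$ as in algorithm \ref{A1}, and report $\{y_f:\max_i|y_{f,i}-\widetilde y_{f,i}|/(1+v_i^2)^{1/2}\le C^*\}$.
\end{algorithm}

\begin{theorem}\label{T7}
Under the conditions of theorem \ref{T6}, statement \eqref{boot} holds for $Z=\max_i|y_{f,i}-\widetilde y_{f,i}|/(1+v_i^2)^{1/2}$ and the variable $Z^*$ of algorithm \ref{A2}. If also $\max_iv_i\to0$, then
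\[
\Prob(Z\le c^*_{1-\alpha}\mid y)\to_p1-\alpha .
\]
\end{theorem}

The last statement is the conditional validity considered in \cite{ZP}.

\section{Examples}\label{S6}

\textbf{One-way layout.} A group of size $l$ with its own intercept contributes
\[
l(1-1/l)^k+l(l-1)(-1/l)^k\ge0
\]
to $N_k$. For $l\le2$ and odd $k$ the contribution is zero. For $l\ge3$ it lies between $k2^{-k}l/3$ and $l$, by lemma \ref{L1}. Hence $\cF_1$ is estimable if and only if the number of observations in groups of size at least three diverges.

\medskip
\noindent\textbf{Designs with small residual covariances.} For $k\ge3$, Jensen's inequality and $\sum_{i,j}a_{ij}^2\le n$ give
\[
N_k/n\ge(1-r/n)^k-\max_{i\ne j}|a_{ij}| .
\]
If the maximum tends to zero and $\limsup r/n<1$, then $\cF_1$ is estimable and every cumulant can be estimated at rate $n^{-1/2}$. For a design with i.i.d.\ centered normal rows the maximum tends to zero in probability. Indeed, the off-diagonal part of each row of $A$ is then spherically distributed and has norm at most $1/2$.

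\medskip
\noindent\textbf{A design that hides one cumulant.} Split the observations into blocks of four. Let the range of $A$ be spanned by one copy of $(3,4,5,-6)$ in each block. Then $r=3n/4$ and
\[
N_k=\frac n4\cdot\frac{(3^k+4^k+5^k+(-6)^k)^2}{86^k}.
\]
Since $3^3+4^3+5^3=6^3$, we have $N_3=0$, so $\cF_1$ is not estimable. On the other hand $\|a_i+a_j\|^2\ge1/86$ for all $i,j$, so $\cF_{1/2}$ is estimable by theorem \ref{T3}. Thus that theorem cannot be extended to exponential tails.

\section{Conclusion}\label{S7}

For i.i.d.\ errors with exponential tails and unrestricted coefficients, a bootstrap that is consistent for all contrasts exists exactly when all the numbers $N_k$ diverge. These numbers can be computed from the design before any response is observed. They always diverge when $n-2r\to\infty$, and no weaker condition on the rank is enough.

Our regions concern a bounded number of linear combinations, so they complement the results of \cite{ZP} for a growing number of asymptotically normal ones. Our lower bounds let $\beta$ vary freely and do not apply to sparse models. We have not closed the gap of $\sqrt{\log\log\nu}$ in theorem \ref{T4} when $r/n\to1/2$, and we have not studied the procedures numerically.

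\appendix
\section{Some important lemmas}

Lemmas \ref{L1} to \ref{L4} are all that is needed for theorems \ref{T1} and \ref{T2} and corollary \ref{C1}. Lemmas \ref{L5} and \ref{L6} are used for theorem \ref{T3}. Lemmas \ref{L7} and \ref{L8} are used for theorems \ref{T4} and \ref{T5}.

\begin{lemma}\label{L1}
For every $k\ge2$ we have $N_k\ge k2^{-k}(n-2r)$. For even $k$ we also have $N_k\ge n(1-r/n)^k$.
\end{lemma}

\begin{proof}
Since $\sum_{j\ne i}a_{ij}^2=a_{ii}(1-a_{ii})\le1/4$, we have $\sum_{j\ne i}|a_{ij}|^k\le2^{-k}$. By convexity, $a_{ii}^k\ge2^{-k}+k2^{1-k}(a_{ii}-1/2)$. So $s_{ik}\ge k2^{1-k}(a_{ii}-1/2)$. Sum over $i$ and use $\sum_ia_{ii}=n-r$. For even $k$, drop the off-diagonal terms and apply Jensen's inequality.
\end{proof}

For $F\in\cF_1$, $u\in\R^n$ and $m\ge0$, define
\[
\mathcal P_m(u)=[z^m]\exp\Big(zu^T\epsilon-\sum_{j\ge2}b_j(F)z^j\sum_{l=1}^nu_l^j\Big).
\]
Up to a factorial, this is the Appell polynomial of $u^T\epsilon$. The covariance identity in the next proof is the usual diagram formula for such polynomials; see, e.g., \cite{AT}.

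\begin{lemma}\label{L2}
If $S_1(F)\le S$, then for all $m\ge0$ and real $w_1,\dots,w_n$,
\[
\E\Big(\sum_iw_i\mathcal P_m(a_i)\Big)^2\le(24S)^{2m}\Big\|\sum_iw_ia_i^{\otimes m}\Big\|^2 .
\]
\end{lemma}

\begin{proof}
For $m=0$ the two sides are equal. Let $m\ge1$. For small $z$ and $z'$, independence gives
\[
\E\frac{e^{zu^T\epsilon}\,e^{z'v^T\epsilon}}{\prod_l\Phi_F(zu_l)\Phi_F(z'v_l)}
=\exp\Big(\sum_{\alpha,\alpha'\ge1}\binom{\alpha+\alpha'}{\alpha}b_{\alpha+\alpha'}z^\alpha (z')^{\alpha'}\sum_lu_l^\alpha v_l^{\alpha'}\Big).
\]
The exponential moments allow us to compare the coefficients of $z^m(z')^m$. This yields
\[
\E\,\mathcal P_m(u)\mathcal P_m(v)=\sum_{q=1}^m\frac1{q!}\sum_{\alpha,\alpha'}\Big[\prod_{t=1}^q\binom{\alpha_t+\alpha_t'}{\alpha_t}b_{\alpha_t+\alpha_t'}\Big]\sum_{l_1,\dots,l_q}\prod_{t=1}^qu_{l_t}^{\alpha_t}v_{l_t}^{\alpha_t'},
\]
where $\alpha$ and $\alpha'$ now run over the compositions of $m$ into $q$ positive parts. By \eqref{cumbound}, the bracket is at most $(12S)^{2m}$ in absolute value. There are at most $4^m$ pairs $(\alpha,\alpha')$ in total.

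Put $u=a_i$ and $v=a_{i'}$, multiply by $w_iw_{i'}$, and sum over $i,i'$. The innermost sum becomes $\sum_lU_\alpha(l)U_{\alpha'}(l)$, where $U_\alpha(l)=\sum_iw_i\prod_ta_{il_t}^{\alpha_t}$. This is the entry of the tensor $U=\sum_iw_ia_i^{\otimes m}$ whose index consists of $l_1$ repeated $\alpha_1$ times, then $l_2$ repeated $\alpha_2$ times, and so on. For fixed $\alpha$, distinct tuples $l$ give distinct indices. By the Cauchy--Schwarz inequality, $|\sum_lU_\alpha(l)U_{\alpha'}(l)|\le\|U\|^2$.
\end{proof}

Let $\mathrm{TV}_A(F,G)$ be the total variation distance between the laws of $A\epsilon$ under $F$ and under $G$.

\begin{lemma}\label{L3}
Suppose $\mathrm{TV}_A(F,G)\le1/2$. Consider a functional of the error distribution, with values in a metric space, whose values at $F$ and $G$ are at least $2\eta$ apart. For any estimator, the probability of an error of at least $\eta$ has supremum at least $1/4$ over $\beta$ and the two distributions.
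\end{lemma}

\begin{proof}
Couple $\epsilon\sim F^{\otimes n}$ and $\epsilon'\sim G^{\otimes n}$ so that $A\epsilon=A\epsilon'$ with probability at least $1/2$. Give $\beta$ a prior under which $X\beta=sH\zeta$, where $\zeta$ is an independent standard normal vector. When $A\epsilon=A\epsilon'$, the difference $\epsilon-\epsilon'$ lies in the range of $H$. The conditional laws of $\epsilon+sH\zeta$ and $\epsilon'+sH\zeta$ are then within $\min(1,\|\epsilon-\epsilon'\|/s)$ in total variation. So the two marginal laws of $y$ are within $1/2+o(1)$ as $s\to\infty$. The two average error probabilities of any test therefore add up to at least $1/2-o(1)$. Apply this to the test that picks the value closer to the estimate.
\end{proof}

The next lemma gives the lower bounds in theorems \ref{T1} and \ref{T2}. It changes a single cumulant and bounds the effect on the residuals.

\begin{lemma}\label{L4}
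For each $k\ge2$ there are a constant $C_k$ and distributions $F_s$, $0\le s\le1$, with $S_1(F_s)\le C_k$, such that
\[
b_k(F_s)=b_k(F_0)+s,\qquad b_j(F_s)=b_j(F_0)\quad(j\ne k),
\]
and $\mathrm{TV}_A(F_0,F_s)\le C_ks\sqrt{N_k}$ on every design. If $k$ is even, the $F_s$ are symmetric.
\end{lemma}

\begin{proof}
Constants in this proof depend only on $k$. Define a real Schwartz function $q_s$ by
\[
\int e^{\ii tx}q_s(x)\,dx=\exp\big(-t^{2k}+s(\ii t)^k\big).
\]
It integrates to one but may change sign. Moving the contour in the inversion formula to $\mathrm{Im}\,t=\pm2$ shows that $|q_s^{(j)}(x)|\le Ce^{-2|x|}$ for $0\le j\le k$ and $0\le s\le1$.

Let $\ell(x)=(\delta/2)e^{-\delta|x|}$ and $f_s=\ell*q_s$. We have $|\ell(x-x')/\ell(x)-1|\le e^{\delta|x'|}-1$. So we can fix $\delta\in(0,1]$ so small that, for all $s$,
\begin{equation}\label{lap}
\ell/2\le f_s\le3\ell/2,\qquad|f_s^{(j)}|\le C\ell\quad(1\le j\le k).
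\end{equation}
Thus $f_s$ is a probability density with exponential tails. Its characteristic function is
\[
(1+t^2/\delta^2)^{-1}\exp\big(-t^{2k}+s(\ii t)^k\big).
\]
Its distribution $F_s$ therefore has mean zero and the stated cumulants and symmetry. Also $\partial_sf_s=(-1)^kf_s^{(k)}$.

Let $p_s(x)=\prod_{l=1}^nf_s(x_l)$. Take a smooth, compactly supported $g$ on $\R^n$ with $|g|\le1$, and put $u(x)=g(Ax)$. Since $Aa_l=a_l$, we have $\partial_l^ku=(a_l^T\nabla)^ku$. Hence $\sum_l\partial_l^ku=\langle T_k,\nabla^ku\rangle$. Integrating by parts before and after using this identity gives
\[
\frac d{ds}\int up_s=\int\Big(\sum_l\partial_l^ku\Big)p_s=(-1)^k\int uW_sp_s,\qquad W_s=\frac{\langle T_k,\nabla^kp_s\rangle}{p_s}.
\]
These steps are justified by \eqref{lap}.

Now $W_s=\sum_jT_k(j)\,\partial_{j_1}\cdots\partial_{j_k}p_s/p_s$, where $j$ runs over $\{1,\dots,n\}^k$. Each ratio is a product, over the distinct indices $l$ occurring in $j$, of factors $f_s^{(m)}(x_l)/f_s(x_l)$ with $1\le m\le k$. Under $p_s$ these factors are independent, have mean zero, and are bounded by \eqref{lap}. Group the tuples $j$ by their set of distinct indices. Different groups are orthogonal in $L^2(p_s)$, and each group has at most $k^k$ members. Therefore
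\[
\int W_s^2p_s\le C\sum_jT_k(j)^2=CN_k .
\]
It follows that $|\int up_s-\int up_0|\le Cs\sqrt{N_k}$. Take the supremum over $g$.
\end{proof}

\begin{lemma}\label{L5}
If $F\ne G$ belong to $\cF_{1/2}$ and have the same variance, then $\{k:b_k(F)\ne b_k(G)\}$ has positive lower density.
\end{lemma}

\begin{proof}
The functions $\Phi_F$ and $\Phi_G$ are entire of order at most two. Suppose they had the same zeros with the same multiplicities. By Hadamard's factorization theorem, $\log(\Phi_F/\Phi_G)$ would be a polynomial of degree at most two. Equality of the means and variances would then give $F=G$. So the meromorphic function
\[
\frac{\Phi_F'}{\Phi_F}-\frac{\Phi_G'}{\Phi_G},\qquad\text{with Taylor series }\sum_{k\ge2}k\big(b_k(F)-b_k(G)\big)z^{k-1},
\]
has a pole. All its poles are simple. Let $z_1,\dots,z_q$ be those of smallest modulus $R$, with residues $c_1,\dots,c_q\ne0$. Subtracting their principal parts leaves a function that is holomorphic in a larger disc. Hence
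\[
u_k:=k\big(b_k(F)-b_k(G)\big)R^k=-\sum_{j=1}^qc_j(R/z_j)^k+o(1).
\]
The numbers $R/z_j$ are distinct and have modulus one. So $(u_k)$ is bounded, and $K^{-1}\sum_{k\le K}|u_k|^2\to\sum_j|c_j|^2>0$. The claim follows.
\end{proof}

\begin{lemma}\label{L6}
If $N_k/n\to0$ for every odd $k\ge3$ along a sequence of designs, then $\Delta(X_n)\to0$.
\end{lemma}

\begin{proof}
We first show that $n^{-1}\sum_lf(a_l)\to0$, uniformly over odd 1-Lipschitz functions $f$ on $\R^n$. Fix $\eta,\delta\in(0,1)$ and put $w(x)=\sum_i(a_i^Tx)^4$. By \eqref{frame}, $w$ is 4-Lipschitz on the unit ball, and $w(a_l)\ge\|a_l\|^8$. On the unit ball, the function $g=f/\max(w,\eta^8)$ is odd, is bounded by $\eta^{-8}$, and is $5\eta^{-16}$-Lipschitz. We have $f(a_l)=w(a_l)g(a_l)$ unless $\|a_l\|<\eta$, in which case the two sides differ by at most $\eta$. Thus
\begin{equation}\label{m1}
\Big|\sum_lf(a_l)-\sum_i\sum_la_{il}^4g(a_l)\Big|\le n\eta .
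\end{equation}

Let $E_i$ be the orthogonal projection onto the span of $\{a_l:|a_{il}|\ge\delta\}$. This span has dimension at most $\delta^{-2}$. In each such dimension, the odd $5\eta^{-16}$-Lipschitz functions on the unit ball can be approximated within $\delta$ from a finite list of odd polynomials, by the Arzel\`a--Ascoli and Weierstrass theorems. So there are $K$ and $C$, depending only on $\eta$ and $\delta$, and polynomials
\[
q_i(x)=\sum_{j\le K,\ j\text{ odd}}\langle\Theta_{ij},x^{\otimes j}\rangle,\qquad\|\Theta_{ij}\|\le C,
\]
with $|q_i(x)-g(E_ix)|\le\delta$ for $\|x\|\le1$. Since $\sum_la_{il}^2\le1$, and $E_ia_l=a_l$ whenever $|a_{il}|\ge\delta$,
\begin{equation}\label{m2}
\Big|\sum_la_{il}^4\big(g(a_l)-q_i(a_l)\big)\Big|\le\delta+2\eta^{-8}\delta^2 .
\end{equation}

Let $T(a_i,\cdot)$ be the contraction of a tensor $T$ with $a_i$ in its first index. By \eqref{frame}, $\sum_i\|T(a_i,\cdot)\|^2\le\|T\|^2$. Therefore, with $j$ running over odd integers up to $K$,
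\begin{equation}\label{m3}
\Big|\sum_i\sum_la_{il}^4q_i(a_l)\Big|=\Big|\sum_{i,j}\langle T_{j+4},a_i^{\otimes4}\otimes\Theta_{ij}\rangle\Big|\le C\sum_{i,j}\|T_{j+4}(a_i,\cdot)\|\le C\sum_j\sqrt{nN_{j+4}} .
\end{equation}
The right side is $o(n)$. Combine \eqref{m1}--\eqref{m3}, divide by $n$, and let $n\to\infty$, then $\delta\to0$, then $\eta\to0$. This proves the first claim.

By Kantorovich--Rubinstein duality, the $d_1$ distance between the empirical measures of $(a_i)$ and $(-a_i)$ is twice the supremum just considered. An optimal coupling of these measures is given by a permutation. So there are permutations $\pi'$ with $\sum_i\|a_i+a_{\pi'(i)}\|=o(n)$.

In each cycle $(i_1,\dots,i_L)$ of $\pi'$, pair $i_1$ with $i_2$, pair $i_3$ with $i_4$, and so on. If $L$ is odd, leave $i_L$ fixed. In that case $2a_{i_L}$ is an alternating sum of the $L$ vectors $a_i+a_{\pi'(i)}$ of the cycle. The resulting involution $\pi$ satisfies
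\[
\sum_i\|a_i+a_{\pi(i)}\|\le3\sum_i\|a_i+a_{\pi'(i)}\|=o(n).
\]
Each term on the left is at most 2, so $\Delta(X_n)\to0$.
\end{proof}

\begin{lemma}\label{L7}
Suppose $S_{1/2}(F),S_{1/2}(G)\le1$, $T\ge1$, and $|\varphi_F-\varphi_G|\le\eta$ on $[-T,T]$. Then $d_2(F,G)\le C/T+C(\eta T)^{1/12}$, with $C$ absolute.
\end{lemma}

\begin{proof}
Let $\xi$ have density proportional to $(\sin(x/6)/x)^6$. It has a finite fourth moment, and its characteristic function vanishes outside $[-1,1]$. Let $F'$ and $G'$ be the convolutions of $F$ and $G$ with the law of $\xi/T$. Then $d_2(F,G)\le d_2(F',G')+C/T$.

On $[-T,T]$ we have $|\varphi_F(t)-\varphi_G(t)|\le\min(\eta,C|t|)\le C\sqrt{\eta|t|}$. Fourier inversion gives $\sup_x|F'(x)-G'(x)|\le C\sqrt{\eta T}$. By Chebyshev's inequality, for every $R>0$,
\[
d_1(F',G')=\int|F'(x)-G'(x)|\,dx\le CR\sqrt{\eta T}+C/R .
\]
So $d_1(F',G')\le C(\eta T)^{1/4}$. The fourth moments of $F'$ and $G'$ are bounded. H\"older's inequality, applied to the quantile coupling, gives $d_2(F',G')\le Cd_1(F',G')^{1/3}$.
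\end{proof}

For the last lemma, suppose $r\le c_0n$ with $0<c_0<1/2$. Put $c_1=(2c_0+1)/4$, $\varrho=\sqrt{c_1/(1-c_1)}<1$, and $I=\{i:h_{ii}\le c_1\}$. Since $\sum_ih_{ii}=r$, we have $|I|\ge(1-c_0/c_1)n$. For $i\in I$ let $u_{ij}=a_{ij}/a_{ii}$. The leave-one-out residuals satisfy
\begin{equation}\label{loo}
\widetilde\epsilon_i=\frac{\widehat\epsilon_i}{a_{ii}}=\epsilon_i+\sum_{j\ne i}u_{ij}\epsilon_j,\qquad\sum_{j\ne i}u_{ij}^2=\frac{h_{ii}}{1-h_{ii}}\le\varrho^2 .
\end{equation}

\begin{lemma}\label{L8}
Let $z$ and $w_i$ be complex numbers with $|w_i|\le1$, and let $U=|I|^{-1}\sum_{i\in I}w_ie^{z\widetilde\epsilon_i}$. With $C$ depending only on $c_0$,
\[
\E|U-\E U|^2\le
\begin{cases}
Ce^{C|z|^2}n^{-1/2}&\text{if }S_{1/2}(F)\le1,\\
C(1+m_4(F))(1+|z|^4)n^{-1/2}&\text{if }\mathrm{Re}\,z=0 .
\end{cases}
\]
\end{lemma}

\begin{proof}
Let $U_j$ be the value of $U$ when $\epsilon_j$ is replaced by zero. The Efron--Stein inequality gives $\E|U-\E U|^2\le\sum_j\E|U-U_j|^2$. Since $|1-e^{-v}-v|\le|v|^2e^{|\mathrm{Re}\,v|}$ and $|u_{ij}|\le1$,
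\[
|I|\,|U-U_j|\le|z\epsilon_j|\,\Big|\sum_{i\in I}w_iu_{ij}e^{z\widetilde\epsilon_i}\Big|+|z|^2\epsilon_j^2e^{|\epsilon_j\mathrm{Re}\,z|}\sum_{i\in I}u_{ij}^2|e^{z\widetilde\epsilon_i}| .
\]
The matrix $(u_{ij})$ has operator norm at most 2. So the squares of the first terms add up over $j$ to at most $4|z|^2\max_j\epsilon_j^2\sum_i|e^{z\widetilde\epsilon_i}|^2$. The expectation of this bound is at most
\[
4|z|^2n\sqrt{nm_4(F)}\,\max_i\big(\E|e^{z\widetilde\epsilon_i}|^4\big)^{1/2}.
\]
Since $\sum_iu_{ij}^2\le4$, the second term has mean square at most $16|z|^4\max_i\E\,\epsilon_j^4e^{2|\mathrm{Re}\,z|(|\epsilon_j|+|\widetilde\epsilon_i|)}$. If $\mathrm{Re}\,z=0$, all the exponentials have modulus one. If $S_{1/2}(F)\le1$, then $\epsilon_j$ and $\widetilde\epsilon_i$ are uniformly sub-Gaussian, and H\"older's inequality bounds these expectations by $Ce^{C|z|^2}$. Divide by $|I|^2$.
\end{proof}

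\section{Proofs of theorems in section \ref{S3}}

\begin{proof}[Proof of theorem \ref{T1}]
{\it Part 1.} Put $\delta_j=b_j(F)-\widehat b_j$ and $x_j=\sqrt{N_j}\,|\delta_j|/(24S)^j$. Suppose $N_k>0$. Since $\widehat\epsilon_i=a_i^T\epsilon$ and $\sum_is_{ik}=N_k$, definition \eqref{rec} says that, as formal power series,
\[
0=[z^k]\sum_i\exp\Big(z\widehat\epsilon_i-\sum_{j\ge2}\widehat b_js_{ij}z^j\Big)=[z^k]\sum_i\exp\Big(\sum_{j\ge2}\delta_js_{ij}z^j\Big)\sum_{m\ge0}z^m\mathcal P_m(a_i).
\]
Expand the exponential and isolate the term containing $\delta_k$. We obtain
\begin{equation}\label{expand}
-N_k\delta_k=\sum{}'\ \frac{\delta_{j_1}\cdots\delta_{j_l}}{l!}\,W(j,m),\qquad W(j,m)=\sum_is_{ij_1}\cdots s_{ij_l}\mathcal P_m(a_i).
\end{equation}
Here $\sum'$ runs over $l,m\ge0$ and $j=(j_1,\dots,j_l)$ with $j_t\ge2$, $j_1+\dots+j_l+m=k$ and $l+m\ge2$. In particular, every $j_t$ is smaller than $k$.

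By \eqref{Nk}, the tensor $\sum_is_{ij_1}\cdots s_{ij_l}a_i^{\otimes m}$ is the contraction of $T_k$ with $T_{j_1}\otimes\dots\otimes T_{j_l}$. Its squared norm is therefore at most $N_kN_{j_1}\cdots N_{j_l}$. By lemma \ref{L2}, the variable
\[
\zeta(j,m)=\frac{|W(j,m)|}{(24S)^m\sqrt{N_kN_{j_1}\cdots N_{j_l}}}
\]
has expectation at most one. If the denominator is zero, then $W(j,m)=0$ almost surely and we set $\zeta(j,m)=0$. Dividing \eqref{expand} by $\sqrt{N_k}(24S)^k$ gives
\begin{equation}\label{xrec}
x_k\le\sum{}'\ \frac{x_{j_1}\cdots x_{j_l}}{l!}\,\zeta(j,m).
\end{equation}
This also holds when $N_k=0$, since then $x_k=0$.

Define $Y_k=\sum'k^{-l-m}\zeta(j,m)/l!$. For given $l$ and $m$ there are at most $k^l$ tuples $j$, so $\E Y_k\le\sum_{l,m}k^{-m}/l!\le2e$. Put
\[
Y=1+\sum_{k\ge2}k^{-2}Y_k,\qquad L_k=k^4Y .
\]
Then $\E Y\le1+2e(\pi^2/6-1)<5$. We show by induction that $x_k\le L_k^{k-1}$. If this holds for all smaller indices, then $x_{j_1}\cdots x_{j_l}\le L_k^{k-m-l}$ in \eqref{xrec}. Since $l+m\ge2$ and $L_k\ge k$,
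\[
x_k\le L_k^k\Big(\frac k{L_k}\Big)^2Y_k\le L_k^{k-2}k^4Y=L_k^{k-1}.
\]
For $k=2$ the sum has the single term $l=0$, $m=2$, so the same computation starts the induction. This proves \eqref{cumrate}.

{\it Part 2.} In lemma \ref{L4} take $s=\min(1,(2C_k\sqrt{N_k})^{-1})$, and rescale $F_0$ and $F_s$ by the factor $S/C_k$. The rescaled distributions satisfy $S_1\le S$ and $\mathrm{TV}_A\le1/2$. Their $k$th cumulants differ by $k!\,s(S/C_k)^k$. Apply lemma \ref{L3}.
\end{proof}

We record a consequence for $\widehat F_\tau$. Let $S=S_\tau(F)$. By \eqref{cumrate} we have $J(F)\le25SY$, and so $J(\widehat F_\tau)\le50SY$. For $t\ge1$ define the deterministic set
\[
\mathcal G_n(t)=\Big\{G:S_\tau(G)\le50St,\ \ \sqrt{N_k}\,|b_k(G)-b_k(F)|\le(74Stk^4)^k\text{ for }2\le k\le K_n\Big\}.
\]
The triangle inequality and Markov's inequality give
\begin{equation}\label{Gn}
\Prob\big(\widehat F_\tau\in\mathcal G_n(t)\big)\ge1-5/t .
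\end{equation}
The sets $\mathcal G_n(t)$ lie in one compact set on which the cumulants are continuous. To prove consistency it is therefore enough to show, for each $t$, that every subsequential limit $G$ of a sequence $G_n\in\mathcal G_n(t)$ equals $F$. Such a limit has $b_k(G)=b_k(F)$ whenever $N_k\to\infty$ along the subsequence.

\begin{proof}[Proof of theorem \ref{T2}]
{\it (a) implies (b).} Every limit $G$ as above has the same cumulants as $F$, and so equals $F$. Thus $\widehat F_1$ is consistent. In the symmetric case the limit is symmetric, and only the even cumulants need to be compared.

{\it (b) implies (c).} Centering a consistent estimator $\widehat F$ does not increase its $d_2$ distance from $F$. Take $\widehat\cL(w)=\cL_{\widehat F}(w)$ and use \eqref{mallows}.

{\it (c) implies (a).} Suppose some $N_k$ is bounded along a subsequence, and restrict attention to that subsequence. By lemma \ref{L4} there is a fixed $s>0$ with $\mathrm{TV}_A(F_0,F_s)\le1/2$ for all $n$. We look for a contrast whose law separates $F_0$ from $F_s$.

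For $i\ne j$ we have $h_{ij}=-a_{ij}$, and so $h_{ij}^k+a_{ij}^k\ge0$. Since $h_{ii}+a_{ii}=1$,
\[
\sum_{i,j}h_{ij}^k+N_k\ge\sum_i(h_{ii}^k+a_{ii}^k)\ge2^{1-k}n .
\]
For large $n$, some column $h_i$ of $H$ therefore satisfies $\sum_jh_{ij}^k\ge2^{-k}$. The unit vector $w=h_i/\|h_i\|$ lies in the column space of $X$, and $\sum_jw_j^k\ge2^{-k}$ because $\|h_i\|\le1$.

The $m$th cumulant of $w^T\epsilon$ is $\kappa_m\sum_jw_j^m$. Hence each moment of $\cL_{F_0}(w)$ and $\cL_{F_s}(w)$ is bounded uniformly in $n$. Their cumulants below order $k$ agree, so their $k$th moments differ by at least $k!\,s2^{-k}$. For any coupling $(U,U')$ of these two laws, the Cauchy--Schwarz inequality gives $|\E U^k-\E(U')^k|\le C(\E|U-U'|^2)^{1/2}$. So $d_2(\cL_{F_0}(w),\cL_{F_s}(w))$ is bounded away from zero, and lemma \ref{L3} contradicts (c). When $k$ is even, $F_0$ and $F_s$ are symmetric, which proves the symmetric case.
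\end{proof}

\begin{proof}[Proof of corollary \ref{C1}]
Both conditions are sufficient by lemma \ref{L1} and theorem \ref{T2}.

For necessity in the first statement, suppose first that $2r\le n$. Let the columns of $X$ be the indicators of $r$ disjoint pairs. Then $N_3=n-2r$. If $2r>n$, use the indicators of $n-r$ pairs and $2r-n$ singletons, which gives $N_3=0$. So condition (a) fails unless $n-2r\to\infty$.

For the second statement, suppose $d=n-r\le n^{1-c}$ along a subsequence, for some $c>0$. If $d=0$, every $N_k$ is zero. Otherwise let $A$ project onto the span of the indicators of $d$ disjoint blocks of size $L=\lfloor n/d\rfloor\ge n^c/2$. Then $N_k=dL^{2-k}$, which tends to zero for large even $k$.
\end{proof}

\begin{proof}[Proof of theorem \ref{T3}]
{\it Part 1.} Let $G$ be a subsequential limit of $G_n\in\mathcal G_n(t)$, with $\tau=1/2$. Let $\mu_n$ be the measure on $[-1,1]$ that puts mass $a_{ij}^2/n$ at $a_{ij}$, for each pair $(i,j)$. Its total mass is at most one. Along a further subsequence, $\mu_n$ converges weakly to some $\mu$, and
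\[
N_k/n\to t_k=\int x^{k-2}d\mu(x).
\]
We have $b_k(G)=b_k(F)$ whenever $t_k\ne0$.

Taking $\pi$ to be the identity in \eqref{Delta} shows that $\Delta(X)\le1-r/n$. So $t_k>0$ for even $k$, by lemma \ref{L1}. In particular, $F$ and $G$ have the same variance. For odd $k$ we have $t_k=h(k-2)$, where
\[
h(z)=\int_{x\ne0}\mathrm{sign}(x)|x|^z\,d\mu(x)
\]
is bounded and holomorphic on $\mathrm{Re}\,z>0$. By lemma \ref{L6}, $h$ is not identically zero. Its zeros $z_j$ therefore satisfy the Blaschke condition $\sum_j\mathrm{Re}\,z_j/(1+|z_j|^2)<\infty$. Hence $\sum_{k:\,t_k=0}1/k<\infty$, and the set $\{k:t_k=0\}$ has lower density zero. Lemma \ref{L5} gives $G=F$.

{\it Part 2.} Suppose $a_{\pi(i)}=-a_i$ for all $i$. Then $A\epsilon=\sum_ia_i\epsilon_i=-\sum_ia_i\epsilon_{\pi(i)}$, which has the law of $A(-\epsilon)$. Apply lemma \ref{L3} to an asymmetric sub-Gaussian distribution and its reflection.

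For a general design, let $\pi$ attain the minimum in \eqref{Delta}. Let $\Pi$ be the orthogonal projection given by $(\Pi x)_i=(x_i+x_{\pi(i)})/2$. Then $\|A\Pi\|^2=n\Delta(X)$. The matrix $A_0=(I_n-\Pi)A(I_n-\Pi)$ satisfies $\|A-A_0\|\le2\|A\Pi\|$. Let $A'$ be the spectral projection of $A_0$ for the eigenvalues above $1/2$. It minimizes $\|A_0-E\|^2=\|A_0\|^2+\mathrm{tr}\,E(I_n-2A_0)$ over orthogonal projections $E$. Hence
\[
\|A-A'\|\le2\|A-A_0\|\le4\sqrt{n\Delta(X)} .
\]
Since $A'\Pi=0$, the design $I_n-A'$ is paired.

{\it Part 3.} The formula $\sqrt{n\Delta(X)}=\min_\Pi\|A\Pi\|$ gives $|\sqrt{\Delta(X)}-\sqrt{\Delta(X')}|\le\|A-A'\|/\sqrt n$. So part 1 proves sufficiency. If $\Delta(X_n)\to0$ along a subsequence, replace $X_n$ on that subsequence by the paired design of part 2.
\end{proof}

\begin{proof}[Proof of theorem \ref{T4}]
{\it Part 1.} By \eqref{Gn}, it is enough to bound $d_2(G,F)$ for $G\in\mathcal G_n(t)$. Rescale both distributions by $1/(50St)$, so that both have $S_{1/2}\le1$. For bounded $\nu$ the claim is trivial. For large $\nu$ put $K=\lfloor\log\nu/(20\log\log\nu)\rfloor\le K_n$. By lemma \ref{L1},
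\[
|b_k(G)-b_k(F)|\le\nu^{-1/2}(3K^4)^k,\qquad2\le k\le K .
\]
On the circle $|z|=1/(12K^4)$, the two polynomials $\sum_{k=2}^Kb_kz^k$ differ by at most $\nu^{-1/2}$. By \eqref{cumbound}, both have modulus at most $1/2$ there. Cauchy's estimate for the difference of their exponentials gives
\[
|m_k(G)-m_k(F)|/k!\le2\nu^{-1/2}(12K^4)^k,\qquad k\le K .
\]
Put $T=e^{-2}\sqrt K$. By Taylor's theorem, on $[-T,T]$ and for large $\nu$,
\[
|\varphi_F-\varphi_G|\le2K\nu^{-1/2}(12K^5)^K+2T^KK^{K/2}/K!\le\nu^{-1/5}+2e^{-K}\le3e^{-K}.
\]
Lemma \ref{L7} gives $d_2(F,G)\le C/\sqrt K$. Now undo the scaling.

{\it Part 2.} We may assume that $n$ is large. With the notation of \eqref{loo}, put
\[
\widehat\Psi(z)=\frac1{|I|}\sum_{i\in I}e^{z\widetilde\epsilon_i},\qquad V_G(z)=\frac1{|I|}\sum_{i\in I}\prod_{j\ne i}\Phi_G(u_{ij}z),\qquad\Psi_G=\Phi_GV_G .
\]
Then $\E\widehat\Psi=\Psi_F$. Let $T=c\sqrt{\log n}$, with $c$ chosen below. Let $\widetilde F$ minimize $\max_{|z|\le T}|\widehat\Psi-\Psi_G|$ over $\{S_{1/2}(G)\le1\}$, up to an error $1/n$. Write $G=\widetilde F$ and $\eta=\max_{|z|\le T}|\Psi_F-\Psi_G|$. Then $\eta\le2\max_{|z|\le T}|\widehat\Psi-\Psi_F|+1/n$. Cauchy's formula on $|z|=2T$ and lemma \ref{L8} give
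\begin{equation}\label{eta}
\E\eta\le Ce^{CT^2}n^{-1/4}.
\end{equation}

Let $D=\Phi_F-\Phi_G$ and $\|D\|_R=\max_{|z|\le R}|D(z)|$. Since $D(0)=D'(0)=0$, the Schwarz lemma gives $\|D\|_{sR}\le s^2\|D\|_R$ for $0\le s\le1$. Telescoping the products and using \eqref{loo}, we get for $|z|\le R$
\[
|V_F(z)-V_G(z)|\le e^{CR^2}\max_{i\in I}\sum_{j\ne i}|D(u_{ij}z)|\le e^{CR^2}\|D\|_{\varrho R}.
\]
The identity $DV_F=\Psi_F-\Psi_G-\Phi_G(V_F-V_G)$ then yields
\begin{equation}\label{DV}
|D(z)V_F(z)|\le\eta+e^{CR^2}\|D\|_{\varrho R},\qquad|z|\le R\le T .
\end{equation}

We have $V_F(0)=1$, $V_F'(0)=0$ and $|V_F(z)|\le e^{C|z|^2}$. So $|V_F(z)|\ge1-C|z|^2$ for $|z|\le1$. For a small constant $R_0$, inequality \eqref{DV} gives
\[
(1-CR_0^2)\|D\|_{R_0}\le\eta+e^{CR_0^2}\varrho^2\|D\|_{R_0}.
\]
Since $\varrho<1$, we can fix $R_0$ so that $\|D\|_{R_0}\le C\eta$.

For larger radii we use the minimum modulus theorem \cite[Chapter I, Theorem 11]{Lev}. It states the following. Let $f$ be holomorphic on $|z|\le2eR$ with $f(0)=1$, and let $0<\delta<1$. Then in $|z|\le R$, outside a family of discs whose radii add up to at most $4\delta R$,
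\[
\log|f(z)|\ge-\big(2+\log(3e/(2\delta))\big)\log\max_{|z'|=2eR}|f(z')| .
\]
Apply it to $V_F$, with radius $R/\sqrt\varrho$ and $\delta=(1-\sqrt\varrho)/16$. Some circle $|z|=R'$ with $R\le R'\le R/\sqrt\varrho$ misses the exceptional discs, and on it $|V_F|\ge e^{-CR^2}$. By \eqref{DV} and the maximum principle,
\[
\|D\|_R+\eta\le e^{CR^2}\big(\|D\|_{\sqrt\varrho R}+\eta\big),\qquad R_0\le R\le\sqrt\varrho\,T .
\]
Iterate from $R=\sqrt\varrho\,T$ until the radius falls below $R_0$. The exponents form a geometric series, so $\|D\|_{\sqrt\varrho T}\le Ce^{CT^2}\eta$. By \eqref{eta}, for small $c$ the expectation of the right side is at most $Cn^{-1/8}$. Lemma \ref{L7} with cutoff $\sqrt\varrho\,T$ and Jensen's inequality complete the proof of this part.

{\it Part 3.} Take a one-way layout with $r$ groups whose sizes differ by at most one. All sizes are at most $L=\max(3,\lceil n/r\rceil)\le3n/r$, and at most $\nu$ groups have size three or more. Define $q$ and $\omega>0$ by
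\[
q=e^{-\omega^2/(2L)}=\frac1{12(1+\nu)} .
\]
Let $f_\pm(x)=\phi(x)(1\pm\sin\omega x)$, where $\phi$ is the standard normal density. Let $F_\pm$ be the corresponding distributions after centering. Centering does not change the residuals. Since $f_-(x)=f_+(-x)$, the residuals of a group of size one or two have the same law under both signs.

Consider a group of size $l\ge3$. For standard normal errors, the group mean $u\sim N(0,1/l)$ is independent of the residual vector $x$. Relative to its law under normal errors, the residual vector therefore has density
\[
p_\pm(x)=\E_u\prod_{i=1}^l\big(1\pm\sin(\omega x_i+\omega u)\big).
\]
The density of $\omega u$ modulo $2\pi$ is $(2\pi)^{-1}(1+2\sum_{m\ge1}e^{-m^2\omega^2/(2l)}\cos m\vartheta)$. It lies between $1-3q$ and $1+3q$ times the uniform density. With a uniform phase the two signs give the same function, because changing the sign shifts the phase by $\pi$. The integrand is nonnegative, so $|p_+-p_-|\le6qp_+/(1-3q)\le8qp_+$. Summing over groups gives $\mathrm{TV}_A(F_+,F_-)\le4q\nu\le1/3$.

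The means of $f_\pm$ are $\pm\omega e^{-\omega^2/2}$. Use the 1-Lipschitz function $\sin(\omega x)/\omega$ and the bound $\omega^2\ge6\log12$ to get
\[
d_2(F_+,F_-)\ge d_1(F_+,F_-)\ge\frac{1-e^{-2\omega^2}}\omega-2\omega e^{-\omega^2/2}\ge\frac1{2\omega}.
\]
The numbers $S_{1/2}(F_\pm)$ are bounded by an absolute constant. Rescale by that constant and apply lemma \ref{L3}.
\end{proof}

\begin{proof}[Proof of theorem \ref{T5}]
{\it Part 1.} Use the notation of \eqref{loo}, and put
\[
\psi_{G,i}(t)=\prod_{j\ne i}\varphi_G(u_{ij}t),\qquad
\Gamma_G(t)=\frac1{|I|}\sum_{i\in I}\overline{\psi_{G,i}(t)}\Big(e^{\ii t\widetilde\epsilon_i}-\varphi_G(t)\psi_{G,i}(t)\Big).
\]
Write $[f]=\int|f(t)|e^{-t^2}dt$. Let $\check F$ minimize $[\Gamma_G]+n^{-1/8}m_4(G)$ over mean zero distributions, up to an error $1/n$. We have $\E\Gamma_F=0$, so $[\Gamma_F]=O_p(n^{-1/4})$ by lemma \ref{L8}. Hence $[\Gamma_{\check F}]=o_p(1)$. Also, with probability tending to one, $\check F$ lies in the $d_2$-compact set $\mathcal K=\{G:m_4(G)\le m_4(F)+1\}$.

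By \eqref{mallows}, the maps $G\mapsto\Gamma_G(t)$ and $G\mapsto\E\Gamma_G(t)$ are $4|t|$-Lipschitz for $d_2$. A finite net and lemma \ref{L8} give $\sup_{G\in\mathcal K}[\Gamma_G-\E\Gamma_G]=o_p(1)$. By compactness, it remains to prove the following claim: if $G\in\mathcal K$ is fixed and $[\E\Gamma_G]\to0$ along a subsequence, then $G=F$.

Along a further subsequence, $\E\Gamma_G(t)\to0$ for almost every $t$. With $D=\varphi_F-\varphi_G$,
\begin{equation}\label{EG}
\E\Gamma_G=\frac D{|I|}\sum_{i\in I}|\psi_{G,i}|^2+\frac{\varphi_F}{|I|}\sum_{i\in I}\overline{\psi_{G,i}}\,(\psi_{F,i}-\psi_{G,i}).
\end{equation}
Near the origin we use a contraction in the Fourier metric of \cite{GTW}. Choose $t_0>0$ so that $|\psi_{G,i}(t)|^2\ge1-m_2(G)t^2\ge(1+\varrho^2)/2$ for $|t|\le t_0$. Let $d=\sup_{0<|t|\le t_0}|D(t)|/t^2$, which is finite. By \eqref{loo}, $|\psi_{F,i}(t)-\psi_{G,i}(t)|\le\varrho^2t^2d$ for $|t|\le t_0$. Then \eqref{EG} and the continuity of $D$ give $(1+\varrho^2)d/2\le\varrho^2d$. So $d=0$.

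Let $[-t_1,t_1]$ be the largest interval around zero on which $D=0$, and suppose $t_1<\infty$. Then $|D|$ is bounded below on some compact interval $E\subset(t_1,t_1/\varrho)$ of positive length. On $E$ we have $\psi_{G,i}=\psi_{F,i}$, because $|u_{ij}|\le\varrho$ for $j\ne i$. By \eqref{EG}, there are indices $i=i_n$ with $\int_E|\psi_{F,i}|^2\to0$.

Order the coefficients $u_{ij}$, $j\ne i$, by decreasing modulus as $u_{(1)},u_{(2)},\dots$, so that $u_{(j)}^2\le1/j$. Fix an integer $m\ge\sigma^2\max_Et^2$. For $t\in E$,
\[
\prod_{j>m}|\varphi_F(u_{(j)}t)|\ge\prod_{j>m}\big(1-\sigma^2u_{(j)}^2t^2/2\big)\ge e^{-\sigma^2t^2}.
\]
Along a subsequence, $u_{(j)}$ converges to some $u_j$ for each $j\le m$. It follows that $\prod_{j\le m}\varphi_F(u_jt)=0$ throughout $E$. Each factor has a closed, nowhere dense zero set, so this is impossible. Thus $G=F$.

{\it Part 2.} For sufficiency we recall the argument of \cite{BF83}. The empirical distributions of the residuals and of the errors are within $\|H\epsilon\|/\sqrt n$ in $d_2$, and $\E\|H\epsilon\|^2=r\sigma^2$. The empirical distribution of the errors converges to $F$ in $d_2$.

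Conversely, suppose $r/n\ge1/L$ along a subsequence, for an integer $L$. Take a one-way layout with $r$ groups of size at most $L$. We use characteristic functions with gaps, a standard source of counterexamples in characterization theory \cite{KLR}. Let $f$ be an even Schwartz probability density whose Fourier transform vanishes outside $[-1,1]$. Put $\omega=L+1$ and $f_\pm(x)=f(x)(1\pm\cos\omega x)$. These are distinct symmetric probability densities with all moments finite.

In a group of size $l$, the differences $\epsilon_i-\epsilon_1$, $2\le i\le l$, determine the residuals. With $x_1=0$, their joint density is
\[
\int\prod_{i=1}^lf(x_i+u)\prod_{i=1}^l\big(1\pm\cos(\omega x_i+\omega u)\big)\,du .
\]
As a function of $u$, the first product has a Fourier transform supported in $[-L,L]$. The second product is a trigonometric polynomial in $\omega u$, so only its constant term contributes. That term does not depend on the sign, since changing the sign shifts $u$ by $\pi/\omega$. So the residuals have the same law under $f_+$ and $f_-$, and lemma \ref{L3} applies.
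\end{proof}

\section{Proofs of theorems in section \ref{S4}}

\begin{proof}[Proof of theorem \ref{T6}]
We bound the bias as in \cite{ZP}. A direct computation gives
\[
\widetilde\theta-\theta=\Omega\epsilon-\rho_n^2Q(\Lambda^2+\rho_nI_r)^{-2}Q^T\theta .
\]
Let $x^T$ be the $i$th row of $M$. Then $x^T\beta=x^T\theta$ and $v_i\ge\|(\Lambda^2+\rho_nI_r)^{-1}\Lambda Q^Tx\|>0$. By the Cauchy--Schwarz inequality,
\begin{equation}\label{root}
\frac{\widetilde\gamma_i-\gamma_i}{v_i}=w_i^T\epsilon+\eta_i,\qquad w_i=\frac{\Omega^Tx}{v_i},\qquad|\eta_i|\le\frac{\rho_n^2\|\theta\|}{\lambda_r^3},
\end{equation}
where $w_i$ is a unit vector and $\eta_i$ is deterministic. Also $Z^*=\max_i|w_i^T\epsilon^*|$. Couple the errors as in \eqref{mallows}. The $d_2$ distance between the law of $Z$ and the conditional law of $Z^*$ is then at most
\[
\delta_n=\sqrt{p_1}\,d_2(\widehat F,F)+\rho_n^2\|\theta\|/\lambda_r^3=o_p(1).
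\]

Let $\chi(h)$ be the supremum of $\Prob(|w^T\epsilon-x|\le h)$ over $n$, unit vectors $w\in\R^n$ and $x\in\R$. We claim that $\chi(h)\to0$ as $h\to0$. If some $|w_j|\ge\sqrt h$, conditioning on the other errors bounds the probability by $\sup_x\Prob(|\epsilon_1-x|\le\sqrt h)$. This tends to zero because $F$ is continuous. Otherwise $\sum_j|w_j|^3\le\sqrt h$, and the Berry--Esseen theorem bounds the probability by $C(h+\sqrt h)$. The claim follows.

By Chebyshev's inequality, for every $h>0$,
\[
\sup_x|\Prob^*(Z^*\le x)-\Prob(Z\le x)|\le\delta_n^2/h^2+2p_1\chi(h).
\]
This proves the first statement in \eqref{boot}. The bound on $\chi$ also shows that $Z$ has a continuous distribution. Fix a small $\eta>0$. With probability tending to one, $c^*_{1-\alpha}$ lies between the quantiles of $Z$ at levels $1-\alpha-\eta$ and $1-\alpha+\eta$. Hence $|\Prob(Z\le c^*_{1-\alpha})-(1-\alpha)|\le\eta+o(1)$.
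\end{proof}

\section{Proofs of theorems in section \ref{S5}}

\begin{proof}[Proof of theorem \ref{T7}]
The normalized prediction errors have the form \eqref{root}, with $\epsilon$ replaced by the vector $(\epsilon,\epsilon_f)$ of $n+p_1$ errors. The weight vectors again have norm one, and the same bound holds for the biases. So the proof of theorem \ref{T6} gives \eqref{boot}.

Suppose $\max_iv_i\to0$. Then $\widetilde y_f-X_f\beta\to_p0$. Let $\mathcal H$ be the distribution function of $\max_i|\epsilon_{f,i}|$. It is uniformly continuous, with a modulus that does not depend on $n$, because $F$ is continuous and $p_1=O(1)$. Since $\epsilon_f$ is independent of $y$, we have
\[
\sup_x|\Prob(Z\le x\mid y)-\mathcal H(x)|\to_p0,\qquad\sup_x|\Prob(Z\le x)-\mathcal H(x)|\to0 .
\]
The second limit and the quantile comparison in the preceding proof give $\mathcal H(c^*_{1-\alpha})\to_p1-\alpha$. The quantile $c^*_{1-\alpha}$ is a function of $y$, so the first limit completes the proof.
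\end{proof}

\end{document}
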